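\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mZ}{{\mathcal Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb Z}_{\ge0}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf On the unitary representations\\[1mm]
of the deformed Virasoro algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{abstract}
We classify the unitary highest weight representations of the deformed
Virasoro algebra, with respect to a natural adjoint, for real parameters
$q,t$ of either sign. There are exactly three discrete series: one deforms
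the Friedan-Qiu-Shenker series, one is indexed like the $N=1$
superconformal series, and one deforms the modules of Lepowsky and Wilson
over the $\mZ$-algebra. For every central charge less than one there is also
a continuous series, which has no counterpart for the Virasoro algebra.
\end{abstract}

\section{Introduction}

In 1984, Friedan, Qiu and Shenker \cite{FQS} found that a unitary
representation of the Virasoro algebra with central charge less than one
must belong to a discrete list. They obtained a similar list for the $N=1$
superconformal algebra \cite{FQS2}, and Goddard, Kent and Olive \cite{GKO}
constructed all members of both lists. For the affine Lie algebra $\slh$,
unitarity singles out the standard modules. These are the modules from which
Lepowsky and Wilson derived the Rogers-Ramanujan identities, by means of
their $\mZ$-algebra \cite{LW}.

All three theories are related to the deformed Virasoro algebra (DVA)
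\cite{FR,SKAO}, which depends on two parameters $q$ and $t$. The Virasoro
algebra is its limit at $(q,t)=(1,1)$. Hara, Jimbo, Konno, Odake and
Shiraishi \cite{HJKOS} showed that the $\mZ$-algebra of arbitrary level is a
limit at $(1,-1)$, and the superconformal algebra has been obtained from a
limit at $(-1,-1)$ \cite{IOY}. The Kac determinant of the DVA has long been
known \cite{SKAO,BP}. To our knowledge, however, its unitary representations
have not been determined, even for positive $q$ and $t$.

In this note we determine them for real $q$ and $t$. The three discrete
series appear for three different choices of the signs of the parameters,
and they are obtained by one argument, which does not use the classical
unitarity theorems. After adding a free boson we have a module over the
quantum toroidal $\mathfrak{gl}_1$ algebra \cite{Miki,FHSSY}, in which a large
commutative subalgebra acts by Hermitian operators. Unitarity then becomes a
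condition on the signs of the residues of explicit rational functions. The
modules that satisfy this condition turn out to be among those constructed by
Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM}, or limits of them.
Testing unitarity on the eigenvectors of a commutative subalgebra is a
familiar method; for rational Cherednik algebras see \cite{ES} and
Griffeth's appendix to it.

\section{Unitary representations of the DVA}

\subsection{Real forms and the main result}

We write $x=q$, $y=t^{-1}$, $p=xy$, and
\[
\kappa_n=\frac{(1-x^n)(1-y^n)}{1+p^n},\qquad
f(z)=\sum_{l\ge0}f_lz^l=\exp\sum_{n\ge1}\frac{\kappa_n}{n}z^n .
\]
The DVA has generators $T_n$ $(n\in\Z)$ and relations
\begin{equation}\label{rel}
\sum_{l\ge0}f_l\,(T_{m-l}T_{n+l}-T_{n-l}T_{m+l})=\gamma_m\delta_{m+n,0},
\qquad
\gamma_m=-(1-x)(1-y)\frac{p^m-p^{-m}}{1-p}.
\end{equation}
At $p=1$ we define $\gamma_m$ by continuity. We put $T(z)=\sum T_nz^{-n}$.

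Throughout, $x$ and $y$ are nonzero and are either real or complex conjugate
to each other, with $|x|,|y|\neq1$ and $p\ne-1$. The structure constants are
then real. They are unchanged under $(x,y)\mapsto(y,x)$ and
$(x,y)\mapsto(x^{-1},y^{-1})$, so we may and do assume
\[
|p|\le1,\qquad |x|\le|y| .
\]
In particular $|x|<1$, and $x,y$ are real if $|y|>1$.

Let $M(\la)$ be the Verma module generated by a vector $v_0$ with
$T_0v_0=\la v_0$ and $T_nv_0=0$ for $n>0$, and let $L(\la)$ be its irreducible
graded quotient. For signs $\ve,\sigma\in\{\pm1\}$ the formula
\begin{equation}\label{adj}
T_n^\dagger=\ve\,\sigma^n\,T_{-n}
\end{equation}
defines an antilinear anti-involution. If $\bar\la=\ve\la$, there is a unique
Hermitian form on $M(\la)$ with $(v_0,v_0)=1$ and with the adjoint
\eqref{adj}. It induces a nondegenerate form on $L(\la)$. We call $L(\la)$
\emph{unitary} if $\bar\la=\ve\la$ and this form is positive definite.

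We parametrize the highest weight by a number $Q$, defined up to inversion:
\[
\la^2=2+Q+Q^{-1}.
\]
The value of $\la^2$ at $Q=x^ry^s$ is denoted by $\la_{r,s}^2$. Our result is
the following.

\begin{thm}\label{main}
{\rm(A)} Let $|y|<1$. Then $L(\la)$ is unitary if and only if $\ve=1$,
$\sigma=\sgn p$, and $\la$ is real with
\[
\la^2\le2+\rho+\rho^{-1},
\]
where $\rho$ is the largest positive number among $xy$, $x^2y$, $xy^2$.

{\rm(B)} Let $|y|>1$ and $\sigma=\sgn x$. Then $L(\la)$ is unitary if and only
if $Q$ is real, $\ve=\sgn Q$, and one of the following holds.
\begin{enumerate}
\item[\rm(i)] $p=1$.
\item[\rm(ii)] $x,y>0$ and $Q<0$.
\item[\rm(iii)] $x^ay^b=1$ and $Q=x^ry^s$ with integers $0<r<a$, $0<s<b$, where
\[
(a,b)=\begin{cases}
(m,m+1)&\text{if }x>0,\ y>0,\\
(m,m+2)&\text{if }x<0,\ y<0,\\
(2,k+2)&\text{if }x<0,\ y>0,
\end{cases}
\]
for some integer $m\ge2$ or $k\ge1$.
\end{enumerate}
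In particular, none of these modules is unitary if $x>0>y$.
\end{thm}

Part (A) is proved in Section~\ref{sec:A}, and part (B) in
Sections~\ref{sec:tor} and~\ref{sec:B}.

\subsection{Relation to the Virasoro algebra and the $\mZ$-algebra}

Let $t=q^\theta$ with $q>0$. As $q\to1$, the current $T(z)$ has an expansion
around the constant $2$, whose first nontrivial term gives the Virasoro
algebra of central charge $1-6(1-\theta)^2/\theta$ \cite{SKAO}. The usual
adjoint corresponds to $\ve=\sigma=1$. The first line of (iii) then gives the
list of Friedan, Qiu and Shenker. The series (ii) exists for every
$\theta>0$. It has $T_0$ acting on $v_0$ by an imaginary number, and so it is
not seen in this limit. The second line of (iii) has the same index set as
the discrete series of \cite{FQS2}. The Neveu-Schwarz sector ($r+s$ even)
corresponds to $\ve=1$, and the Ramond sector to $\ve=-1$.

Next let $t=-q^{(k+2)/2}$ with $0<q<1$ and real $k>0$. By \cite{HJKOS},
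$\sqrt{-1}\,T(z)/\log q$ tends to the current of the $\mZ$-algebra of level $k$
as $q\to1$. Our normalization here is $(x,y)=(t,q^{-1})$, and the compact real
form of $\slh$ corresponds to $\ve=\sigma=-1$. The theorem says that unitary
modules exist exactly when $k$ is an integer, and that their highest weights
are
\[
\la=\sqrt{-1}\,(q^{j/2}-q^{-j/2}),\qquad
j=-\tfrac k2,\,-\tfrac k2+1,\,\dots,\,\tfrac k2 .
\]

The basis used in Section~\ref{sec:suff} was enumerated by Burge \cite{Bu};
see also \cite{FFJMM}. It follows that in case (iii) the graded dimension of
$L(\la)$ is
\[
\frac1{(\tau;\tau)_\infty}\sum_{n\in\Z}
\bigl(\tau^{abn^2+(br-as)n}-\tau^{(an+r)(bn+s)}\bigr),
\qquad (z;\tau)_\infty=\prod_{n\ge0}(1-z\tau^n).
\]
For $(a,b)=(2,k+2)$ this is the product side of the generalized
Rogers-Ramanujan identity of modulus $k+2$, as in \cite{LW}.
\medskip

\noindent{\it Remark.}\quad
The theorem does not cover parameters on the unit circle, nor the sign
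$\sigma=-\sgn x$ when $|y|>1$. For positive $x,y$ with $p\neq1$, that sign
admits only one-dimensional unitary modules, as we show at the end of
Section~\ref{sec:A}. We leave its other cases open.

\subsection{The case $|y|<1$}\label{sec:A}

We use two results from \cite{SKAO,BP}. The first is the Kac determinant: the
Gram determinant of $M(\la)$ in degree $n$ is a nonzero constant times
\begin{equation}\label{kac}
\prod_{r,s\ge1,\ rs\le n}\bigl(\kappa_r(\la^2-\la_{r,s}^2)\bigr)^{P(n-rs)},
\end{equation}
where $P$ is the partition function. The second is the free field
realization. If $[\alpha_m,\alpha_n]=m\kappa_{|m|}\delta_{m+n,0}$ and
$\phi(z)=-\sum_{n\ne0}\alpha_nz^{-n}/n$, then
\begin{equation}\label{fock}
T(z)=u:\!e^{\phi(z)}\!:+\,u^{-1}:\!e^{-\phi(z/p)}\!:
\end{equation}
satisfies \eqref{rel} on the Fock space, and the vacuum has $\la=u+u^{-1}$.

Define $A_n$ by $T_nT_{-n}v_0=A_nv_0$. As noted in \cite{BP}, the relations
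\eqref{rel} give $\sum_{l=0}^nf_lA_{n-l}=\gamma_n$ for $n\ge1$, that is,
\begin{equation}\label{A}
A(z)=\sum_{n\ge0}A_nz^n
=\frac1{f(z)}\left(\la^2+\frac{(1-x)(1-y)(1+p)\,z}{(p-z)(1-pz)}\right).
\end{equation}
Unitarity requires $\ve\sigma^nA_n\ge0$ for all $n$. For $n=1$ this reads
\begin{equation}\label{one}
\ve\sigma\kappa_1(\la_{1,1}^2-\la^2)\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(A)}]
The $\kappa_n$ are positive and bounded. So $f$ is holomorphic without zeros
in $|z|<1$, and $f(p)>0$. The only pole of \eqref{A} in this disc is $z=p$,
whence
\[
\lim_{n\to\infty}p^nA_n=\frac{(1-x)(1-y)}{(1-p)f(p)}>0 .
\]
Unitarity therefore forces $\ve=1$ and $\sigma=\sgn p$.

Take these signs. The adjoint $\alpha_n^\dagger=(\sigma/p)^n\alpha_{-n}$ gives
a positive definite form on the Fock space. For $|u|=1$ it exchanges the two
terms of \eqref{fock} and induces \eqref{adj}. Hence the form on $M(0)$ is
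positive semidefinite.

Since $|x^ry^s|<1$, the number $\la_{r,s}^2$ is real and nonnegative only if
$x^ry^s>0$. The largest positive $x^ry^s$ is $\rho$. By \eqref{kac} the form on
$M(\la)$ is thus nondegenerate, and so positive definite, on the interval
$\la^2<2+\rho+\rho^{-1}$. It is semidefinite at the end points. Outside this
interval, \eqref{one} fails if $p>0$. If $p<0$, then $2+\rho+\rho^{-1}$ is the
only positive zero in $\la^2$ of the determinant in degree two. This zero is
simple, so the determinant is negative beyond it.
\end{proof}

\noindent{\it Remark.}\quad
Let $0<x<1<y$, $p<1$, and suppose that $L(\la)$ is unitary with $\sigma=-1$.
By the product formula
\[
f(z)=\frac{(xz;p^2)_\infty(yz;p^2)_\infty}
{(1-z)(xpz;p^2)_\infty(ypz;p^2)_\infty},
\]
$A(z)$ is meromorphic with poles only on the positive axis. Since $\ve A(-z)$
has nonnegative coefficients, Pringsheim's theorem shows that $A(z)$ is entire.
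Then $f$ has finitely many zeros. This forces $x/y$ to be an odd power of $p$,
so $f$ is rational. As $f(z)f(pz)\to1$ at infinity, $A(z)$ is bounded and hence
constant. Thus $T_{-n}v_0=0$ for $n>0$, and $\dim L(\la)=1$.

\section{A commuting family of Hermitian operators}\label{sec:tor}

From now on $|x|<1<|y|$, $\sigma=\sgn x$ and $\bar\la=\ve\la$. Until
Section~\ref{sec:cont} we also assume $|p|<1$.

\subsection{Adding a boson}

Let $\pi$ be the Fock space of the Heisenberg algebra with
$[\beta_m,\beta_n]=-m\kappa_mp^m\delta_{m+n,0}$ for $m>0$. Give it the Hermitian
form with $\beta_n^\dagger=\sigma^n\beta_{-n}$. Our choice of $\sigma$ makes
$-\kappa_n(\sigma p)^n$ positive for all $n\ge1$, so this form is positive
definite. Hence $L(\la)$ is unitary if and only if the form on
\[
\mH=L(\la)\otimes\pi
\]
is positive definite. We denote the vacuum of $\mH$ again by $v_0$. Put
\[
X(z)=\sum_nX_nz^{-n}
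=T(z)\exp\Bigl(\sum_{n>0}\frac{\beta_{-n}}nz^n\Bigr)
\exp\Bigl(\sum_{n>0}\frac{\beta_{n}}nz^{-n}\Bigr).
\]
Then $X_0^\dagger=\ve X_0$. Let $\eta=1$ if $\ve=1$ and $\eta=\sqrt{-1}$ if
$\ve=-1$, so that
\[
C=-\frac{\eta\,X_0}{(1-x)(1-y)}
\]
is Hermitian. Let $u_1,u_2$ be the roots of $z^2-\eta\la z+\ve$. Their ratio is
$Q^{\pm1}$.

Let $\E$ be the quantum toroidal $\mathfrak{gl}_1$ algebra in the presentation
of \cite{FFJMM}, with $(q_1,q_2,q_3)=(x,p^{-1},y)$. It is generated by the
coefficients of series $E(z)=\sum E_nz^{-n}$, $F(z)=\sum F_nz^{-n}$ and
$\psi^\pm(z)=\sum_{\pm n\ge0}\psi_n^\pm z^{-n}$. The $\psi^\pm_n$ commute with
each other. Of the remaining relations we need only
\begin{gather}
\psi^+(z)E(w)=G(w/z)E(w)\psi^+(z),\qquad
\psi^+(z)F(w)=G(w/z)^{-1}F(w)\psi^+(z),\label{psiE}\\
[E(z),F(w)]=\mathrm{const}\cdot\delta(z/w)\bigl(\psi^+(z)-\psi^-(z)\bigr),
\label{EF}
\end{gather}
where the constant is nonzero, $\delta(z)=\sum_{n\in\Z}z^n$, and
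\[
G(z)=\frac{(1-z/x)(1-z/y)(1-pz)}{(1-xz)(1-yz)(1-z/p)} .
\]
We allow ourselves to rescale $E(z)$ and $F(z)$, which affects only the
constant in \eqref{EF}.

\begin{prop}\label{tor}
$\mH$ is an irreducible highest weight $\E$-module with highest weight vector
$v_0$, on which $\psi_0^+=1$, $\psi_0^-=p^{-2}$, and
\begin{gather}
E_{n+1}=[C,E_n],\qquad F_n=E_n^\dagger\quad(n\ge0),\label{ladder}\\
\sum_{n\ge0}[F_0,E_n]\,z^{-n}=\frac{\psi^+(z)-p^{-2}}{1-p^{-2}} .\label{FE}
\end{gather}
The $\psi_n^+$ are Hermitian, and $\psi_1^+$ is a nonzero real multiple of $C$.
The eigenvalues of $\psi^\pm(z)$ on $v_0$ are the expansions of
\begin{equation}\label{hw}
\psi_{\rm vac}(z)=\frac{(z-u_1/p)(z-u_2/p)}{(z-u_1)(z-u_2)} .
\end{equation}
\end{prop}

\begin{proof}
We use two known facts about the toroidal algebra, taken with both of its
central elements.

First, the tensor square of its level one bosonic representation is the
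tensor product of the Fock space \eqref{fock} with $\pi$. The Cartan currents
are exponentials of the $\beta_n$. One of the other two currents is $X(z)$,
and the second is likewise $T$ times a vertex operator in the $\beta_n$
\cite{Miki}, \cite[\S2]{FHSSY}. Therefore $\mH$ is an irreducible subquotient
of this representation.

Second, twisting by Miki's automorphism \cite{Miki} turns these
representations into $\E$-modules in which $E_0,F_0,\psi_1^+$ act as nonzero
multiples of $\beta_{-1},\beta_1,X_0$. The level one representation becomes
the Fock module of \cite{FFJMM}, where $\psi_0^-/\psi_0^+=p^{-1}$. So this ratio
is $p^{-2}$ on $\mH$. Both facts are identities between operators whose matrix
elements are regular in the parameters as long as none of $x,y,p$ is a root of
unity. They hold, then, for our $x$ and $y$.

Rescale $\psi^\pm(z)$ so that $\psi_0^+=1$. By \eqref{psiE} we have
$[\psi_1^+,E_n]=G'(0)E_{n+1}$ and $[\psi_1^+,F_n]=-G'(0)F_{n+1}$. Rescale $z$ so
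that $\psi_1^+=G'(0)C$. Finally rescale $E$ and $F$ so that $F_0=E_0^\dagger$
and $[F_0,E_0]=1$. Now \eqref{ladder} follows by induction, and \eqref{FE}
follows from \eqref{EF}. Since $[F_0,E_n]^\dagger=[F_n,E_0]=[F_0,E_n]$, the
$\psi_n^+$ are Hermitian.

It remains to find the highest weight. Let $C'$ be $C$ minus its eigenvalue
on $v_0$. By \eqref{rel}, $T_0T_{-1}v_0=(1-\kappa_1)\la T_{-1}v_0$. Hence, in
degree one of $M(\la)\otimes\pi$,
\begin{align*}
C'\beta_{-1}v_0&=\frac{\eta}{1+p}\bigl(p\la\,\beta_{-1}v_0+p\,T_{-1}v_0\bigr),\\
C'\,T_{-1}v_0&=\frac{\eta}{1+p}
\bigl((\la^2-\la_{1,1}^2)\beta_{-1}v_0+\la\,T_{-1}v_0\bigr).
\end{align*}
This matrix has characteristic polynomial $(z-u_1)(z-u_2)$. For $n\in\Z$ the
eigenvalue of $[F_0,E_n]$ on $v_0$ is $(E_0v_0,C'^nE_0v_0)$. This sequence
satisfies the corresponding recurrence, and equals $1$ for $n=0$ and
$p(u_1+u_2)/(1+p)$ for $n=1$. Together with \eqref{EF} this gives \eqref{hw}.
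\end{proof}

\subsection{Norms and residues}

Suppose that $\psi^+(z)$ is diagonalizable on $\mH$ with real eigenvalues. This
is the case if $L(\la)$ is unitary. Let $v$ be an eigenvector, with eigenvalue
$\psi(z)$. For real $c$, let $E[c]v$ be the component of $E_0v$ on which the
eigenvalue of $C$ is raised by $c$. Let $F[c]v$ be the component of $F_0v$ on
which it is lowered by $c$. Then
\[
E_nv=\sum_cc^nE[c]v,\qquad F_nv=\sum_cc^nF[c]v .
\]
Only $c\ne0$ occurs, because $E_0=[C,E_{-1}]$ and $F_0=-[C,F_{-1}]$. By
\eqref{psiE}, the vectors $E[c]v$ and $F[c]v$ are zero or eigenvectors, with
eigenvalues $\psi(z)G(c/z)$ and $\psi(z)G(c/z)^{-1}$ respectively. Taking the
expectation value of \eqref{FE}, we obtain the identity on which the proof
rests: if $(v,v)\neq0$, then
\begin{equation}\label{key}
\frac{\psi(z)-p^{-2}}{1-p^{-2}}=\sum_cR_c\,\frac z{z-c},\qquad
R_c=\frac{(E[c]v,E[c]v)-(F[c]v,F[c]v)}{(v,v)} .
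\end{equation}

Since $\mH$ is spanned by monomials in the $E_n$ applied to $v_0$, every
eigenvalue has the form
\begin{equation}\label{S}
\psi(z)=\psi_{\rm vac}(z)\prod_{c\in S}G(c/z)
\end{equation}
for a finite multiset $S$ of nonzero numbers. This multiset is determined by
$\psi$, because the coefficient of $z^n/n$ in $\log G(z)$ is
$-(1-x^n)(1-y^n)(1-p^{-n})\ne0$.

\begin{lem}\label{rules}
Let $L(\la)$ be unitary, and let \eqref{S} be an eigenvalue. Then its poles are
real and simple. If $R_c>0$, then $\psi(z)G(c/z)$ is an eigenvalue. If $R_c<0$,
then $c\in S$.
\end{lem}

\begin{proof}
The first two assertions are immediate from \eqref{key}. If $R_c<0$ then
$F[c]v\ne0$, so $\psi(z)G(c/z)^{-1}$ also has the form \eqref{S}.
\end{proof}

\subsection{Pairs of partitions}

We regard a partition $\nu$ as the set of boxes $(i,j)\in\N^2$ with
$i<\nu_{j+1}$. Given a real base point $u\neq0$, the \emph{content} of $(i,j)$
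is $ux^iy^j$. Let $c$ run over the contents of the boxes indicated, and put
\begin{equation}\label{psinu}
\psi_\nu(z)=\frac{z-u/p}{z-u}\prod_{\text{boxes of }\nu}G(c/z)
=\prod_{\rm addable}\frac{z-c/p}{z-c}\prod_{\rm removable}\frac{z-pc}{z-c}.
\end{equation}
The second equality follows by adding one box at a time.

\begin{lem}\label{single}
The content $c$ of an addable box of $\nu$ differs from the contents of all
other addable or removable boxes. The function $\psi_\nu$ has a simple pole at
$c$, and its residue is a positive multiple of $(1-p^{-1})c$.
\end{lem}

\begin{proof}
Evaluate the other factors of \eqref{psinu} at $z=c$. An addable box in an
earlier row has content $c'=cx^iy^{-j}$ with $i,j\ge1$, so $|c'|$ and $|c'/p|$
are less than $|c|$. A removable box in an earlier row has $i\ge0$, $j\ge1$, so
$|c'|$ and $|pc'|$ are less than $|c|$. These factors are positive. For each of
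the remaining boxes, both numbers are greater than $|c|$ for the same reason,
and the factor has the sign of $p$. Among the remaining boxes there are as
many addable as removable ones, so the product is positive.
\end{proof}

When $u_1,u_2$ are real, a \emph{pair} $(\nu,\mu)$ means two partitions with
base points $u_1$ and $u_2$. Consider $\psi=\psi_\nu\psi_\mu$ in \eqref{key}. If
$c$ is the content of an addable box of $\nu$, and $\psi_\mu$ is regular at $c$,
then Lemma~\ref{single} and $1+p>0$ give
\begin{equation}\label{sign}
\sgn R_c=\sgn\bigl(p\,\psi_\mu(c)\bigr).
\end{equation}
Here and below, the two partitions may be interchanged.

\section{The discrete and continuous series}\label{sec:B}

Let $\Gamma$ be the multiplicative group generated by $x$ and $y$. Suppose that
$x^ay^b=1$, with $(a,b)$ and the signs of $x,y$ as in (iii). Comparing absolute
values and signs, one finds:
\begin{equation}\label{lattice}
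\begin{array}{l}
x^iy^j=1\ \text{ if and only if }\ (i,j)\in\Z(a,b);\\[1mm]
\text{the positive elements of $\Gamma$ form $p^\Z$ if $p>0$, and $y^\Z$ if $p<0$.}
\end{array}
\end{equation}

\subsection{Necessity}

In this subsection $L(\la)$ is unitary. If $\ve=-1$, then $u_1,u_2$ are real
and of opposite signs. If $\ve=1$ and $\la^2<4$, they are non-real of modulus
one, and \eqref{hw} has non-real poles, contrary to Lemma~\ref{rules}. So
$u_1,u_2$ and $Q$ are real, and $\ve=\sgn Q$.

We say that $(\nu,\mu)$ \emph{occurs} if $\psi_\nu\psi_\mu$ is an eigenvalue on
$\mH$. Let $I(\mu)$ be the set of real $z$ which are poles of $\psi_\mu$ or
satisfy $p\,\psi_\mu(z)\le0$. For the empty partition with base point $w$, this
is the set
\[
I_w=\begin{cases}
\{z\mid 1\le z/w\le p^{-1}\}&(p>0),\\
\{z\mid z/w\ge1\ \text{ or }\ z/w\le p^{-1}\}&(p<0).
\end{cases}
\]

\begin{lem}\label{test}
Suppose that $(\emptyset,\mu)$ occurs.
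\begin{enumerate}
\item[\rm(a)] If no content of $\nu$ lies in $I(\mu)$, then $(\nu,\mu)$ occurs.
\item[\rm(b)] Let $\nu$ be a rectangle whose last box is the only one with
content in $I(\mu)$. If this content $c$ is not a content of $\mu$, then
$\psi_\mu(c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), add the boxes of $\nu$ one at a time, using \eqref{sign} and
Lemma~\ref{rules}. For (b), let $\nu^-$ be $\nu$ without its last box. Then
$(\nu^-,\mu)$ occurs by (a). A pole of $\psi_\mu$ at $c$ would give a double
pole of the eigenvalue. If $p\,\psi_\mu(c)<0$, then $R_c<0$, although $c$ is a
content of neither $\nu^-$ nor $\mu$. Lemma~\ref{rules} excludes both.
\end{proof}

\noindent{\bf The case $p<0$.}
Since $|y|>1$, there is a least $j\ge0$ with $u_1y^j\in I_{u_2}$. Apply
Lemma~\ref{test}\,(b) to $\mu=\emptyset$ and the column with $j+1$ boxes. It
gives $u_1y^j=u_2/p$, that is, $u_2/u_1=xy^{j+1}$. In the same way
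$u_1/u_2=xy^{j'+1}$ with $j'\ge0$. Hence
\[
x^2y^b=1,\qquad b=j+j'+2,
\]
and $b\ge3$ because $|p|<1$. If $x<0<y$, this is the third line of (iii).

If $x>0>y$, then $b$ is even. So $b\ge4$ and $0<xy^2\le1$. One of $j,j'$ is
positive, say $j$. Then $u_1y^{j-1}/u_2=(xy^2)^{-1}\ge1$, which contradicts the
minimality of $j$.
\medskip

\noindent{\bf The case $p>0$.}
Put $\Delta=1$ if $x,y>0$ and $\Delta=2$ if $x,y<0$. If $\Delta=1$ we may
assume $Q>0$, since otherwise we are in case (ii). The $d$-th \emph{diagonal}
consists of the boxes $(i,j)\in\N^2$ with $j-i=d$. Its contents are $up^iy^d$.
They have one sign and decrease in modulus along the diagonal.

\begin{lem}\label{diag}
Let $e\ge0$, and suppose that $(\emptyset,(n^e))$ occurs for all $n$. Put
$w=u_2y^e$. For the base point $u_1$, let $d$ be the least integer such that
the first content on the $d$-th diagonal has the sign of $w$ and modulus at
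least $|w|$. Then $w=u_1y^dp^l$ for some integer $l\ge1$.
\end{lem}

\begin{proof}
The $d$-th diagonal meets $I_w$. Let $(i,j)$ be its first box with content $c$
in $I_w$, and let $\nu$ be the rectangle with this last box. No other content
of $\nu$ lies in $I_w$. Indeed, on a diagonal $d'<d$ the contents have the
wrong sign or modulus less than $|w|$. On a diagonal $d'>d$ the contents of
$\nu$ have modulus at least $|c/x|>|w|/p$.

Let $\mu=(n^e)$. As $n\to\infty$, the function $\psi_\mu(z)(z-w)/(z-w/p)$ tends
to $1$ for each $z\ne0$. So for large $n$ the sets $I(\mu)$ and $I_w$ contain
the same contents of $\nu$. All contents of $\mu$ have modulus less than
$|w|$. Lemma~\ref{test}\,(b) now gives $c=w/p$.
\end{proof}

Number the roots so that $|u_2|\le|u_1|$. Apply Lemma~\ref{diag} with $e=0$
and with the two partitions interchanged. We get
\begin{equation}\label{first}
u_1=u_2y^dp^l,\qquad l\ge1,
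\end{equation}
where $d$ is the least nonnegative integer with $u_2y^d/u_1\ge1$. By
\eqref{first}, $d\ge1$.

Next take $e=d-1$. If $e\geq1$, the contents of $(n^e)$ have modulus at most
$|u_2y^{d-2}|$, which is less than $|u_1|$ by the minimality of $d$. So
$(\emptyset,(n^e))$ occurs, by Lemma~\ref{test}\,(a). The number
$w=u_2y^{d-1}=u_1y^{-1}p^{-l}$ satisfies
\[
|u_1x|<|u_1/y|<|w|<|u_1y^{\Delta-1}| .
\]
Here the last inequality follows from the minimality of $d$, or from
$|u_2|\le|u_1|$ if $\Delta=2$ and $d=1$. The diagonal in Lemma~\ref{diag} is
therefore the one numbered $\Delta-1$, and $w\in u_1y^{\Delta-1}p^\Z$. It
follows that $y^\Delta=p^{-m}$ for a positive integer $m$. In other words,
\[
x^ay^b=1,\qquad (a,b)=(m,m+\Delta).
\]

By \eqref{first}, $u_2/u_1\in\Gamma$. Write $u_2/u_1=x^ry^s$ with $0\le r<a$.
Suppose that $r=0$, or $s\le0$, or $s\ge b$. Since $|u_2|\le|u_1|$, we then
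have $u_1x^i=u_2y^j$ for some $i,j\ge0$. Call this number $c$. Let $\mu$ be the
column with $j$ boxes and $\nu$ the row with $i$ boxes. The contents of $\mu$
have modulus less than $|u_1|$, so $(\emptyset,\mu)$ occurs. The zeros and
poles of $\psi_\mu$ have modulus at most $|c|/p$, and the contents of $\nu$
have larger modulus. So $(\nu,\mu)$ occurs. But $\psi_\nu$ and $\psi_\mu$ both
have a pole at $c$, contrary to Lemma~\ref{rules}.

Hence $0<r<a$ and $0<s<b$, and in particular $m\ge2$. This proves the
necessity in (B) for $|p|<1$.

\subsection{Unitarity of the discrete series}\label{sec:suff}

Assume (iii), and number the roots so that $u_1=u_2x^ry^s$. Call a pair
$(\nu,\mu)$ \emph{admissible} if
\begin{equation}\label{burge}
\nu_j\ge\mu_{j+s-1}-(r-1),\qquad \mu_j\ge\nu_{j+b-s-1}-(a-r-1)\qquad(j\ge1).
\end{equation}
We use the following result of \cite[\S3.3]{FFJMM}. It applies by
\eqref{lattice} and because $b>a\ge2$. \emph{The irreducible $\E$-module of
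highest weight \eqref{hw} has a basis $v_{\nu,\mu}$ indexed by the admissible
pairs. These vectors are eigenvectors of $\psi^\pm(z)$ with the distinct
eigenvalues $\psi_\nu\psi_\mu$. The $E_n$ act by adding one box, and the $F_n$ by
removing one box.}

By Proposition~\ref{tor} this module is $\mH$, and the basis is orthogonal.

\begin{lem}\label{pos}
Let $(\nu,\mu)$ and $(\nu\cup B,\mu)$ be admissible, where the added box $B$
has content $c$. Then $c$ is not the content of an addable or removable box
of $\mu$, and $p\,\psi_\mu(c)>0$.
\end{lem}

\begin{proof}
Put $U_\nu=\N^2\setminus\nu$ and $U_\mu=(\N^2\setminus\mu)-(r,s)$, so that in
both sets the point $(i,j)$ has content $u_1x^iy^j$. With $\mathbf1=(1,1)$, the
conditions \eqref{burge} read
\[
U_\nu\subset U_\mu+\mathbf1,\qquad U_\mu+(a,b)\subset U_\nu+\mathbf1 .
\]
Applying the first to $\nu$ and the second to $\nu\cup B$, we get
\begin{equation}\label{gap}
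B-\mathbf1\in U_\mu,\qquad B+\mathbf1\notin U_\mu+(a,b).
\end{equation}
So each translate $U=U_\mu+n(a,b)$ contains all of the points $B-\mathbf1$, $B$,
$B+\mathbf1$ (if $n\le0$) or none of them (if $n\ge1$). On the other hand, if
$D$ is the corresponding translate of an addable box of $\mu$, then $D\in U$ and
$D-\mathbf1\notin U$. For a removable box, $D\notin U$ and $D+\mathbf1\in U$. By
\eqref{lattice}, it follows that neither $c$ nor $pc$ is the content of an
addable box of $\mu$, and neither $c$ nor $c/p$ is the content of a removable
box. Thus every factor of $\psi_\mu$ on the right of \eqref{psinu} is finite
and nonzero at $c$.

Let $p>0$. Each factor has the form $(1-p^{\pm1}g)/(1-g)$ with $g\in\Gamma$. By
\eqref{lattice}, either $g<0$ or $g\in p^\Z$. In both cases the factor is
positive.

Let $p<0$, so that $a=2$, $r=1$ and $x<0<y$. Let $h_l$ be the length of the
column of $\mu$ with index $l\ge0$, and put $g_l=u_2x^ly^{h_l}/c$. Then
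\begin{equation}\label{cols}
\psi_\mu(cz)=\prod_{l\ge0}\frac{(z-xg_l)(z-g_l/p)}{(z-g_l)(z-g_l/y)} .
\end{equation}
Indeed, the product telescopes for $\mu=\emptyset$, and adding a box changes
both sides by the same factor $G$. Write $B=(i,j)$ and set $z=1$.

For $l\equiv i\pmod2$ we have $g_l<0$, so the denominator is positive. The
numerator is
\[
(1-y^{n_l})(1-y^{n_l+b-1}),\qquad n_l=h_l-s-j-(l-i)b/2 .
\]
The conditions \eqref{gap} say that $n_i<0<n_i+b-1$. Also $n_{l+2}\le n_l-b$.
Hence this numerator is negative for $l=i$ and positive for $l\ne i$.

For $l\not\equiv i\pmod2$ we have $g_l\in y^\Z$. The numerator is positive and
the denominator is nonnegative. It cannot vanish, since $\psi_\mu$ is regular
at $c$ and no numerator vanishes. So exactly one factor of \eqref{cols} is
negative, and $\psi_\mu(c)<0$.
\end{proof}

In the situation of the lemma, put $v=v_{\nu,\mu}$ and suppose $(v,v)>0$. By
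Lemmas~\ref{single} and~\ref{pos}, $F[c]v=0$, and $E[c]v$ is a multiple of
$v_{\nu\cup B,\mu}$. By \eqref{key} and \eqref{sign}, this vector has positive
norm. The same holds for a box added to $\mu$, by the symmetry
$(r,s)\mapsto(a-r,b-s)$. Since $v_0$ generates $\mH$ under the $E_n$, every
admissible pair is reached from $(\emptyset,\emptyset)$ by such steps. Hence
$L(\la)$ is unitary.

\subsection{Unitarity of the continuous series}\label{sec:cont}

The module $L(\la)$ is unitary exactly when all Gram matrices of $M(\la)$ are
positive semidefinite. For fixed $\ve$ and $\sigma$, this is a closed condition
on $(x,y,\la)$.

In case (ii) we may therefore assume that $x,y,Q$ are multiplicatively
independent. By \cite[Lemma~3.1]{FFJMM}, applied after a rescaling of $z$,
$\mH$ then has a basis as in Section~\ref{sec:suff}, indexed by all pairs
$(\nu,\mu)$. The contents of $\nu$ and those of $\mu$ have opposite signs, and
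$p>0$. So the conclusion of Lemma~\ref{pos} holds for every added box, and the
same induction shows that $L(\la)$ is unitary.

Finally let $p=1$. Here $\sigma\kappa_1<0$ and $\la_{1,1}^2=4$, so \eqref{one}
requires $\la^2\ge4$ if $\ve=1$. Thus it is necessary that $Q$ be real with
$\ve=\sgn Q$. Conversely, fix $y$, and define $x$ by $x^my^{m+\Delta}=1$ and
$\sgn x=\sgn y$. As $m\to\infty$, we have $p=|y|^{-\Delta/m}\to1$. Take
$s=r+d$ with $d\in\Z$ fixed and $r/m\to\xi\in(0,1)$. The unitary modules (iii)
then have
\[
Q=p^ry^d\longrightarrow y^d|y|^{-\Delta\xi}.
\]
These limits are dense among the positive numbers if $y>0$, and among all real
numbers if $y<0$. For $y>0$, the negative values of $Q$ are limits of case
(ii). This completes the proof of Theorem~\ref{main}.

\end{document}
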